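\documentclass[10pt,reqno]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Nota}[Thm]{Notation}
\newtheorem*{MainThm}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ox}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\til}[1]{\widetilde{#1}}
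\newcommand{\ex}[1]{[\![\,#1\,]\!]}
\newcommand{\binq}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the tensor product decomposition\\ of positive representations of $\cU_{q\til q}(\fsl(2,\R))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ip showed that the Clebsch--Gordan coefficients of $\cU_q(\fsl_2)$, with quantum dilogarithms in place of $q$-factorials, form the kernel of a unitary transformation which decomposes the tensor product of two positive representations of $\cU_{q\til q}(\fsl(2,\R))$. We give a short proof of this theorem. After a shift of the summation variable, the kernel is already a product of elementary unitary operators and Kashaev's transformation. We prove the unitarity of the latter as well, by showing that its completeness integral telescopes. About the quantum dilogarithm we use only its basic analytic properties and its Fourier transform.
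\end{abstract}

{\small\textbf{Keywords.} Modular double, positive representations, Clebsch--Gordan coefficients, quantum dilogarithm}

\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{positive representations} $\cP_\la$ of Faddeev's modular double $\cU_{q\til q}(\fsl(2,\R))$ \cite{Fa} act on $L^2(\R)$ by positive self-adjoint operators. They are the rank one case of the program of Frenkel and Ip \cite{FI}. Ponsot and Teschner \cite{PT} proved that this class is closed under tensor product:
\begin{equation}\label{decomp}
\cP_{\la_1}\ox\cP_{\la_2}\simeq\int_{\R_+}^{\oplus}\cP_\al\,d\mu(\al),\qquad
d\mu=\mu(\al)\,d\al,\quad \mu(\al)=4\sinh(2\pi b\al)\sinh(2\pi b\inv\al).
\end{equation}

Shorter proofs were found by Nidaiev--Teschner \cite{NT} and Derkachov--Faddeev \cite{DF}. Both conjugate the Casimir operator by quantum dilogarithms until it becomes
\[
L=e^{2\pi bp}+e^{2\pi bx}+e^{-2\pi bx},
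\]
and then use Kashaev's diagonalization of $L$ \cite{Ka}. Schrader and Shapiro extended this strategy to type $A_n$ \cite{SS1,SS2}. The analytic difficulty lies in Kashaev's theorem. In \cite{Ka} and \cite[Appendix A]{DF} it takes the form of orthogonality and completeness relations between distributions, derived from integral identities. Faddeev and Takhtajan \cite{FT} gave a Hilbert space proof by constructing the Jost solutions and the resolvent of $L$.

In \cite{Ip}, Ip discovered that an intertwiner for \eqref{decomp} can be read off from the finite dimensional theory. One takes the Clebsch--Gordan coefficients of $\cU_q(\fsl_2)$ in the normalization of the canonical basis. One then substitutes quantum dilogarithms for the $q$-factorials, real parameters for the integer ones, and a contour integral for the sum. We carry this out in Sections \ref{sec:findim} and \ref{sec:posres}, and call the resulting integral transformation $\cC$ (Definition \ref{def:C}). Let $\Phi$ be the composition of the quantum mutation operator $\cT$ with the spectral decomposition of the Casimir operator, written out in \eqref{Phi}. Our purpose is to give a simpler proof of the main result of \cite{Ip}, namely Theorems 4.8 and 5.3 there.

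\begin{MainThm}
Let $\la_1,\la_2\geq0$.
\begin{itemize}
\item[(1)] $\cC$ extends to a unitary transformation from $L^2(\R_+\times\R,d\al\,dz)$ onto $\cP_{\la_1}\ox\cP_{\la_2}$.
\item[(2)] For each generator $X$ of $\cU_{q\til q}(\fsl(2,\R))$, the self-adjoint operator $\cC\inv\Delta(X)\cC$ is the direct integral over $\al>0$ of the actions of $X$ on $\cP_\al$. Hence $\cC\circ\mu^{1/2}$ realizes \eqref{decomp}.
\item[(3)] $\Phi$ is also a unitary intertwiner, and $\Phi\inv=\cC\circ\mu^{1/2}\theta$ for a scalar function $\theta(\al)$ of modulus one which depends only on $\la_1,\la_2,\al$.
\end{itemize}
\end{MainThm}

The proof in \cite{Ip} obtains (2) from $q$-binomial identities. It obtains (1) and (3) by quoting Kashaev's theorem and computing the kernel of $\Phi\inv$, with two applications of the Tau-Beta integral and one of the 4-5 relation. The kernels of \cite{NT,DF} are also matched with their operators by evaluating integrals. We keep the idea of reducing to $L$, and replace these steps by two observations.

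The first is that \emph{the kernel of $\cC$ is already factorized}. After a shift, the summation index of the compact formula becomes the position variable of $L$. Two of the factorials become Kashaev's eigenfunction, one becomes the kernel of a unitary convolution, one accounts for the Plancherel measure, and the remaining six become phases. So we can read $\cC$ as a product of unitary operators, and (2) follows by conjugating with one factor at a time. Part (3) is then Schur's lemma.

The second is that \emph{Kashaev's completeness integral telescopes}, in the manner of the Christoffel--Darboux formula. Its integrand is an exact difference, so the truncated integral is a boundary term, and this boundary term is asymptotic to the kernel of Fourier inversion. Orthogonality then follows from the symmetry of $L$, with no further computation. To our knowledge this proof of Kashaev's theorem is new.

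The argument therefore needs no Tau-Beta integral, 4-5 relation, pentagon equation, resolvent or distributional identity. It assumes no result of \cite{PT,NT,DF,Ka,FT,Ip}. Besides textbook analysis, the only input is Proposition \ref{prop:Sb}.

The paper is arranged as follows. Section \ref{sec:prelim} collects the facts on quantum dilogarithms and the conjugation rule that they satisfy. Section \ref{sec:findim} derives the compact Clebsch--Gordan coefficients, and Section \ref{sec:posres} turns them into the transformation $\cC$. Section \ref{sec:kashaev} proves Kashaev's theorem, and Section \ref{sec:tensor} proves the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<b<1$ with $b^2$ irrational, $q=e^{\pi ib^2}$, $\til q=e^{\pi ib^{-2}}$ and $Q=b+b\inv$.

\subsection{The quantum groups}

The algebra $\cU_q(\fsl_2)$ has generators $E,F,K^{\pm1}$, relations $KE=q^2EK$, $KF=q^{-2}FK$, $[E,F]=\frac{K-K\inv}{q-q\inv}$, and coproduct
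\begin{equation}\label{coprod}
\Delta(E)=E\ox1+K\ox E,\qquad \Delta(F)=1\ox F+F\ox K\inv,\qquad \Delta(K)=K\ox K.
\end{equation}
Declaring the generators self-adjoint gives $\cU_q(\fsl(2,\R))$. The modular double $\cU_{q\til q}(\fsl(2,\R))$ contains a second set of generators $\til E,\til F,\til K$, with $\til q$ in place of $q$.

\subsection{Quantum dilogarithms}

Let $S_b$ be the meromorphic function given for $0<\Re z<Q$ by
\[
\log S_b(z)=\int_0^\infty\left(\frac{\sinh((Q-2z)y)}{2\sinh(by)\sinh(b\inv y)}-\frac{Q-2z}{2y}\right)\frac{dy}{y}.
\]
We abbreviate $S_b(a\pm c):=S_b(a+c)S_b(a-c)$. With $\zeta_b=e^{\pi i/4+\pi i(b^2+b^{-2})/12}$ we put
\[
w(r):=S_b(\tfrac Q2+ir),\qquad
g(r):=\overline{\zeta_b}\,e^{\pi iQ^2/8}e^{\pi ir^2/2}w(r),\qquad
k_b(u):=e^{\pi iu^2/2+\pi Qu/2}S_b(iu).
\]
In the notation of \cite{BT,Ip}, $g(r)=g_b(e^{2\pi br})$ and $k_b(u)=e^{\pi Qu}/G_b(Q-iu)$. The following facts are standard. For (a) and (b) see \cite[Section III.A]{Ru}, and for (c) see \cite{FKV} or \cite[(3.32)]{BT}.

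\begin{Prop}\label{prop:Sb}
{\rm(a)} The poles of $S_b$ are at $-nb-mb\inv$ and its zeros are at $Q+nb+mb\inv$, where $n,m\in\Z_{\geq0}$. They are simple, and
\begin{equation}\label{funceq}
S_b(z+b^{\pm1})=2\sin(\pi b^{\pm1}z)S_b(z),\qquad S_b(z)S_b(Q-z)=1,\qquad \overline{S_b(z)}=S_b(\bar z).
\end{equation}
{\rm(b)} There is $\delta\in(0,4\pi b)$ such that, uniformly for bounded $\Re z$,
\begin{equation}\label{asymp}
S_b(z)=\overline{\zeta_b}\,e^{\pi iz(Q-z)/2}\left(1+O(e^{-\delta\Im z})\right),\qquad \Im z\to+\infty.
\end{equation}
{\rm(c)} For $0<\eta<\Im r<Q/2$ we have the absolutely convergent integral
\begin{equation}\label{fourier}
\int_{\R-i\eta}k_b(u)e^{2\pi iru}du=g(-r)\inv.
\end{equation}
\end{Prop}

It follows that $w(-r)=w(r)\inv$, that $|w|=|g|=1$ on $\R$, and that $|S_b(2i\al)|^{-2}=\mu(\al)$ for $\al>0$. Also, in any vertical strip and away from the zeros and poles,
\begin{equation}\label{size}
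|S_b(\sigma+i\tau)|\asymp e^{\pi(\sigma-Q/2)|\tau|}.
\end{equation}

\subsection{Unitary transformations}

Let $p=p_x=\frac1{2\pi i}\frac{\partial}{\partial x}$ and $\widehat h(r)=\int h(x)e^{-2\pi irx}dx$. Let $\cW\subset L^2(\R)$ be the span of the functions $x^ne^{-ax^2+cx}$ with $n\in\Z_{\geq 0}$, $a>0$, $c\in\C$.

A sum of positive self-adjoint operators $X_j$ will always mean the \emph{form sum}. This is the self-adjoint operator with quadratic form $h\mapsto\sum_j\|X_j^{1/2}h\|^2\in[0,\infty]$. Form sums are associative and compatible with unitary conjugation. A form sum extends the ordinary sum, so it is the closure of the ordinary sum on any domain where the latter is essentially self-adjoint.

\begin{Nota}
Let $\ell,Z$ be real affine combinations of position and momentum operators. We write
\[
\ex{\ell}:=e^{2\pi b\ell},\qquad (\ell,Z):=2\pi i[\ell,Z]\in\R,
\]
so that $(p,x)=1$. Every sign $\pm$ inside $\ex{\cdot}$ is summed over independently. For instance $\ex{\ell\pm Z}=\ex{\ell+Z}+\ex{\ell-Z}$, and $\ex{\ell\pm Z\pm Z'}$ has four terms. By \emph{conjugation by $A$} we mean $X\mapsto A\inv XA$.
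\end{Nota}

The next lemma is well known \cite{Wo,BT}; for its formulation with form sums see \cite{IT} and the references there. We include the proof because it settles all questions of domain in Section \ref{sec:tensor}.

\begin{Lem}\label{lem:mut}
If $\epsilon:=(\ell,Z)\in\{1,-1\}$, then as self-adjoint operators
\[
w(Z)^{-\epsilon}\ex{\ell}w(Z)^{\epsilon}=\ex{\ell\pm\tfrac Z2},\qquad
g(Z)^{-\epsilon}\ex{\ell}g(Z)^{\epsilon}=\ex{\ell}+\ex{\ell+Z}.
\]
\end{Lem}

\begin{proof}
Conjugation by $e^{\epsilon\pi iZ^2/2}$ sends $\ell$ to $\ell+Z/2$, so the first formula implies the second. Since $w(-Z)=w(Z)\inv$, we may take $\epsilon=1$, and by the Stone--von Neumann theorem we may take $\ell=p$, $Z=x$. We must show that for every $h\in L^2(\R)$,
\begin{equation}\label{forms}
\|e^{\pi bp}(wh)\|^2=\|e^{\pi b(p+x/2)}h\|^2+\|e^{\pi b(p-x/2)}h\|^2\quad\text{in }[0,\infty].
\end{equation}
By the Paley--Wiener theorem, $\dom e^{\pi bp}$ is the Hardy space $H^2$ of the strip $-b/2<\Im x<0$, and $e^{\pi bp}$ takes boundary values on the lower edge. We have $p\pm x/2=e^{\mp\pi ix^2/2}\,p\,e^{\pm\pi ix^2/2}$ and $|e^{\pm\pi i(x-i\eta)^2/2}|=e^{\pm\pi\eta x}$. So the right side of \eqref{forms} is finite exactly when $h$ is the boundary value of a holomorphic function on the strip with
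\[
\sup_{0<\eta<b/2}\int_\R e^{2\pi\eta|x|}|h(x-i\eta)|^2dx<\infty.
\]
The function $w$ is holomorphic and nonzero on the closed strip, with $|w(x-i\eta)|\asymp e^{\pi\eta|x|}$. Hence the same condition is equivalent to $wh\in H^2$. When it holds, the two sides agree because \eqref{funceq} gives $|w(x-ib/2)|^2=e^{\pi bx}+e^{-\pi bx}$.
\end{proof}

Thus conjugation by $w(Z)^\epsilon$ or $g(Z)^\epsilon$ \emph{splits} a term with $(\ell,Z)=\epsilon$ into two, \emph{merges} such a pair of terms when $(\ell,Z)=-\epsilon$, and fixes a term with $(\ell,Z)=0$. The proof did not use $b<1$, so the lemma also holds for the exponentials $e^{2\pi b\inv\ell}$, with the same $w$ and $g$.

\section{Finite dimensional representations of $\cU_q(\fsl_2)$}\label{sec:findim}

Put $[n]=\frac{q^n-q^{-n}}{q-q\inv}$ and $[n]!=[1]\cdots[n]$. Let $\binq nj=\frac{[n]!}{[j]![n-j]!}$ for $0\leq j\leq n$, and $\binq nj=0$ otherwise. The representation $V_N$ has a basis $v_0,\dots,v_N$ with
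\[
Ev_n=[n]v_{n-1},\qquad Fv_n=[N-n]v_{n+1},\qquad Kv_n=q^{N-2n}v_n.
\]
Let $0\leq d\leq\min(M,N)$ and $S=M+N-2d$, and let $\iota:V_S\to V_M\ox V_N$ be an embedding. Comparing weights, we can write $\iota(v_k)=\sum_{m+n=k+d}C^k_{m,n}\,v_m\ox v_n$. These coefficients are classical (see \cite{KS}). We need them in the form of \cite[Theorem 3.6]{Ip}.

\begin{Prop}\label{prop:CG}
With $j:=r+m-k$ and $c_r:=C^r_{0,r+d}$, we have
\begin{equation}\label{CG}
C^k_{m,n}=c_0\sum_{r=0}^k(-q)^jq^{j(M-m)}\binq kr\binq{r+d}{n}\binq{N-d}{r}\binq Sr\inv.
\end{equation}
\end{Prop}

\begin{proof}
The coefficient of $v_0\ox v_{r+d+1}$ in $\Delta(F)\iota(v_r)=\iota(Fv_r)$ gives $[N-d-r]c_r=[S-r]c_{r+1}$. Hence $c_r=c_0\binq{N-d}r\binq Sr\inv$. Next, $E\ox1=\Delta(E)-K\ox E$ and $(E\ox1)(K\ox E)=q^{-2}(K\ox E)(E\ox1)$. By induction and the $q$-Pascal rule,
\[
E^m\ox1=\sum_{j=0}^m(-1)^jq^{-j(m-1)}\binq mj(K\ox E)^j\Delta(E)^{m-j}.
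\]
Apply this to $\iota(v_k)$ and take the coefficient of $v_0\ox v_n$. The left side gives $[m]!\,C^k_{m,n}$. With $r=k-m+j$, the operator $(K\ox E)^j\Delta(E)^{m-j}$ contributes $q^{jM}\frac{[r+d]!}{[n]!}\frac{[k]!}{[r]!}c_r$ if $r\geq0$, and $0$ otherwise. This is \eqref{CG}.
\end{proof}

The canonical basis normalization is $c_0=1$. It makes the highest weight vector $\iota(v_0)$ congruent to $v_0\ox v_d$ modulo $q\Z[q]$. We adopt it from now on.

\section{Positive representations $\cP_\la$ of $\cU_{q\til q}(\fsl(2,\R))$}\label{sec:posres}

\subsection{Definitions}

Write $\be=2\sin(\pi b^2)E$ and $\bff=2\sin(\pi b^2)F$. For $\la\geq0$ the representation $\cP_\la$ on $L^2(\R,dx)$ is
\begin{equation}\label{rep}
\be=\ex{-p\pm\tfrac{x-\la}2},\qquad \bff=\ex{p\pm\tfrac{x+\la}2},\qquad K=\ex{-x}.
\end{equation}
By \eqref{coprod}, on $\cP_{\la_1}\ox\cP_{\la_2}=L^2(\R^2,dx\,dy)$ we have $\Delta(K)=\ex{-x-y}$ and
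\begin{equation}\label{tensor}
\Delta(\be)=\ex{-p_x\pm\tfrac{x-\la_1}2}+\ex{-x-p_y\pm\tfrac{y-\la_2}2},\qquad
\Delta(\bff)=\ex{p_y\pm\tfrac{y+\la_2}2}+\ex{y+p_x\pm\tfrac{x+\la_1}2}.
\end{equation}
The dual generators $\til\be,\til\bff,\til K$ act by the same formulas with $b\inv$ in place of $b$.

By Lemma \ref{lem:mut}, each operator in \eqref{rep} and \eqref{tensor} is conjugate to a single exponential. For \eqref{tensor}, two factors $w^{\pm1}$ merge the pairs and leave $\ex{-p_x}+\ex{-x-p_y}$ or $\ex{p_y}+\ex{y+p_x}$, and one factor $g^{\pm1}$ merges these. The conjugating unitaries do not change under $b\leftrightarrow b\inv$. So the dual generators are the $b^{-2}$-th powers of the original ones, on $\cP_\la$ and on the tensor product alike. It therefore suffices to intertwine $\be$, $\bff$ and $K$.

\subsection{The Clebsch--Gordan kernel}

Put $\la_\pm:=\la_1\pm\la_2$. The rules of \cite{Ip} replace each $[n]!$ in \eqref{CG} by $S_b(Q+bn)$, replace $-q$ by $e^{\pi ibQ}$, and use the parameters of the virtual highest weights:
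\begin{align*}
bM&=-Q+2i\la_1,& bN&=-Q+2i\la_2,& bS&=-Q+2i\al,\\
b(M-2m)&=2ix,& b(N-2n)&=2iy,& b(S-2k)&=2iz.
\end{align*}
The condition $m+n=k+d$ becomes $z=x+y$. For the summation index we substitute
\[
br=i(\al-t),
\]
and the sum becomes an integral over $t$. Let $u:=t-y-\la_1$, so that $bj=-iu$. The factor $(-q)^jq^{j(M-m)}$ becomes $e^{\pi(Q/2+ix+i\la_1)u}$. By the reflection formula, the ten factorials that remain in \eqref{CG} become
\begin{align*}
[S-r]!/[r]!&\to S_b(it\pm i\al),& 1/[j]!&\to S_b(iu),& 1/[S]!&\to S_b(2i\al)\inv,\\
[k]!&\to w(\al-z),& [N-d]!&\to w(\al-\la_-),& 1/[n]!&\to w(y-\la_2),\\
1/[k-r]!&\to w(t-z)\inv,& [r+d]!&\to w(t-\la_+)\inv,& 1/[N-d-r]!&\to w(t-\la_-)\inv.
\end{align*}

\begin{Def}\label{def:C}
Let $z=x+y$, $u=t-y-\la_1$, $0<\eta<Q/2$ and $D(t,z):=w(t-z)w(t-\la_+)w(t-\la_-)$. Define
\begin{equation}\label{kernel}
C(x,y,\al):=\frac{w(\al-z)w(\al-\la_-)w(y-\la_2)}{S_b(2i\al)}\int_{\R-i\eta}e^{\pi(\frac Q2+ix+i\la_1)u}S_b(iu)\,\frac{S_b(it\pm i\al)}{D(t,z)}\,dt,
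\end{equation}
and for $h\in C_c^\infty((0,\infty)\times\R)$,
\begin{equation}\label{transform}
(\cC h)(x,y):=\int_0^\infty C(x,y,\al)\,h(\al,x+y)\,d\al.
\end{equation}
\end{Def}

By \eqref{size} the integrand in \eqref{kernel} is $O(e^{-\pi Q|t|})$, so the integral converges absolutely and does not depend on $\eta$. In terms of the variable $t-\al$, the expression $\delta(x+y-z)C(x,y,\al)$ is exactly the kernel of \cite[Theorem 4.8]{Ip}, with the same contour.

\section{Kashaev's transformation}\label{sec:kashaev}

On $L^2(\R,dt)$ let $L:=\ex{p}+\ex{\pm t}$, and put $\chi(\al):=2\cosh(2\pi b\al)$. For $\phi\in C_c^\infty(0,\infty)$ define
\[
(U\phi)(t):=\int_0^\infty S_b(it\pm i\al)\,\phi(\al)\,d\mu(\al),\qquad \Im t<0.
\]

\begin{Lem}\label{lem:U}
The holomorphic function $U\phi$ extends continuously to $\Im t\leq0$. For $s\in\R$, uniformly for $\eta$ in compact subsets of $[0,\infty)$,
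\begin{equation}\label{decay}
(U\phi)(s-i\eta)=O(e^{-\pi(Q-2\eta)|s|}).
\end{equation}
Its restriction to $\R$, again denoted $U\phi$, lies in $\dom L$, and $LU\phi=U(\chi\phi)$.
\end{Lem}

\begin{proof}
For $\al>0$, the only singularities of $S_b(it\pm i\al)$ in $\Im t\leq0$ are simple poles at $t=\al$ and $t=-\al$. Their contribution to $U\phi$ is a Cauchy integral of a smooth compactly supported density, which has continuous boundary values. The bound follows from \eqref{size}. Since $Q>2b$, it places $U\phi$ in the domain of each of the three terms of $L$. Finally, $\ex{p}$ shifts $t$ by $-ib$, and \eqref{funceq} gives $S_b(it+b\pm i\al)=(\chi(\al)-\chi(t))S_b(it\pm i\al)$.
\end{proof}

The key step is the following estimate for the truncated completeness integral.

\begin{Lem}\label{lem:tele}
Fix $0<\eta<b/2$. For $\Re a=\Re a'=\eta$ put $\kappa=a+a'$ and
\[
I_R(a,a'):=\int_0^RS_b(a\pm i\al)S_b(a'\pm i\al)\,d\mu(\al).
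\]
Then as $R\to\infty$, uniformly for $|\Im a|,|\Im a'|\leq R/2$,
\[
I_R(a,a')=\frac{e^{2\pi\kappa R}}{2\pi\kappa}+O\left(e^{(4\pi\eta-\delta/2)R}\right).
\]
\end{Lem}

\begin{proof}
Consider
\[
Y(u):=\sin(2\pi bu)\,\frac{S_b(u+a)\,S_b(u+a')}{S_b(u+b-a)\,S_b(u+b-a')}.
\]
It is holomorphic on $0\leq\Re u\leq b\inv$, and $Y(b\inv-u)=-Y(u)$ by the reflection formula. By \eqref{funceq}, $Y(u+b\inv)$ and $Y(u)$ are equal to $4\sin(2\pi bu)S_b(a\pm u)S_b(a'\pm u)$ multiplied by
\[
\sin\tfrac{\pi(u+a)}b\,\sin\tfrac{\pi(u+a')}b\qquad\text{and}\qquad\sin\tfrac{\pi(u-a)}b\,\sin\tfrac{\pi(u-a')}b
\]
respectively. These two products differ by $\sin\frac{2\pi u}b\sin\frac{\pi\kappa}b$. At $u=i\al$ we obtain
\begin{equation}\label{tele}
\sin(\pi\kappa/b)\,S_b(a\pm i\al)S_b(a'\pm i\al)\,\mu(\al)=Y(i\al)-Y(i\al+b\inv).
\end{equation}
Integrate $Y$ around the rectangle with vertices $0$, $b\inv$, $b\inv+iR$, $iR$. The bottom side contributes nothing, by the antisymmetry of $Y$. Hence
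\begin{equation}\label{boundary}
I_R(a,a')=\frac{i}{\sin(\pi\kappa/b)}\int_0^{1/b}Y(s+iR)\,ds.
\end{equation}
On the top side all four arguments of $S_b$ have imaginary part at least $R/2$. So \eqref{asymp} gives
\[
Y(u)=\tfrac i2e^{-2\pi ibu}\,e^{-\pi i(\kappa-b)(2u-b\inv)}\left(1+O(e^{-\delta R/2})\right)=-\tfrac i2e^{-\pi i\kappa(2u-b\inv)}\left(1+O(e^{-\delta R/2})\right).
\]
The main term contributes $e^{2\pi\kappa R}/2\pi\kappa$ to \eqref{boundary}. Its modulus on the top side is at most $e^{4\pi\eta R+\pi|\Im\kappa|/b}$, while $|\sin(\pi\kappa/b)|\geq\sin(2\pi\eta/b)\cosh(\pi\Im\kappa/b)$. This gives the error term.
\end{proof}

\begin{Thm}[Kashaev \cite{Ka}]\label{thm:kashaev}
The map $U$ extends to a unitary transformation from $L^2(\R_+,d\mu)$ onto $L^2(\R)$, and $U\inv LU=\chi$.
\end{Thm}

\begin{proof}
Fix $0<\eta<\min(b/2,\delta/8\pi)$. For $\psi\in\cW$ put
\[
(V\psi)(\al):=\int_\R S_b(\eta-is\pm i\al)\,\psi(s+i\eta)\,ds.
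\]
Shifting the contour to $\R-i\eta$ shows that $\int_\R U\phi\,\overline\psi\,dt=\int_0^\infty\phi\,\overline{V\psi}\,d\mu$ for $\phi\in C_c^\infty(0,\infty)$.

\emph{$V$ is an isometry.} By Fubini's theorem,
\[
\int_0^R|V\psi|^2d\mu=\iint I_R(\eta-is,\eta+is')\,\psi(s+i\eta)\,\overline{\psi(s'+i\eta)}\,ds\,ds'.
\]
Replacing $I_R$ by $e^{2\pi\kappa R}/2\pi\kappa$ changes the right side by $o(1)$. On the square $|s|,|s'|\leq R/2$ this follows from Lemma \ref{lem:tele}. Outside the square, $\psi$ has Gaussian decay, and both kernels are $O(e^{2\pi QR})$ because $S_b$ is bounded on the line $\Re z=\eta$. Now
\[
\frac{e^{2\pi\kappa R}}{2\pi\kappa}=\int_{-\infty}^Re^{2\pi\kappa r}dr,\qquad \int_\R e^{2\pi(\eta-is)r}\psi(s+i\eta)\,ds=\widehat\psi(r).
\]
Therefore $\int_0^R|V\psi|^2d\mu=\int_{-\infty}^R|\widehat\psi(r)|^2dr+o(1)$, which tends to $\|\psi\|^2$. So $V$ extends to an isometry $L^2(\R)\to L^2(\R_+,d\mu)$, and $V^*$ extends $U$.

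\emph{$V$ is onto.} Let $P=VV^*$ be the projection onto its range. For $\phi,\phi'\in C_c^\infty(0,\infty)$, Lemma \ref{lem:U} gives
\[
\langle P\chi\phi,\phi'\rangle=\langle LU\phi,U\phi'\rangle=\langle U\phi,LU\phi'\rangle=\langle P\phi,\chi\phi'\rangle.
\]
Since $C_c^\infty(0,\infty)$ is a core for $\chi$, the projection $P$ commutes with $\chi$. Since the function $\chi$ is injective on $\R_+$, it follows that $P$ is multiplication by the indicator function of a set. For $0\neq\psi\in\cW$, the function $V\psi$ is real analytic and nonzero, so it vanishes only on a null set. Hence $P=1$.

Thus $U$ is unitary. The self-adjoint operators $U\inv LU$ and $\chi$ agree on a core for $\chi$, so they are equal.
\end{proof}

\section{Tensor product decomposition of $\cP_{\la_1}\ox\cP_{\la_2}$}\label{sec:tensor}

\subsection{Factorization of the kernel}

We first restate \eqref{fourier} as a formula for an operator.

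\begin{Lem}\label{lem:conv}
Let $0<\eta<Q/4$. Let $H$ be continuous on $-\eta\leq\Im t\leq0$, holomorphic inside, and $O(e^{-c|t|})$ for some $c>\pi Q/2$. Then for almost all $s\in\R$,
\[
\left(g(-p)\inv H\right)(s)=\int_{\R-i\eta}k_b(t-s)H(t)\,dt.
\]
\end{Lem}

\begin{proof}
Call the right side $J(s)$. By \eqref{fourier} and Fubini's theorem, $e^{\pi Qs/2}J(s)$ is integrable and $\widehat J(r)=g(-r)\inv\widehat H(r)$ on the line $\Im r=Q/4$. On the strip $0<\Im r<Q/4$, the function $\widehat H$ lies in $H^2$, and $g(-r)\inv$ is holomorphic and bounded by \eqref{size}. By the Paley--Wiener theorem, the Fourier transform of $g(-p)\inv H$ on that line is also $g(-r)\inv\widehat H(r)$.
\end{proof}

We use the coordinates $t=y+\la_1$ and $z=x+y$ on $\R^2$. They preserve Lebesgue measure, and $p_x=p_z$, $p_y=p_t+p_z$. Put
\[
Z:=\tfrac{t-z}2-\la_1-p_t,\qquad \nu(\al):=\frac{w(\al-\la_-)}{S_b(2i\al)\,\mu(\al)}.
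\]

\begin{Thm}\label{thm:factor}
On $C_c^\infty((0,\infty)\times\R)$ we have
\begin{equation}\label{factor}
\cC=w(t-\la_+)\circ g(Z)\inv\circ D(t,z)\inv\circ(U\ox1)\circ w(\al-z)\,\nu(\al).
\end{equation}
In particular, part {\rm(1)} of the Main Theorem holds.
\end{Thm}

\begin{proof}
Fix $z$ and take $\eta<Q/6$. To keep $t$ as the variable of integration in \eqref{kernel}, we write $s=y+\la_1$ in this proof. Then $u=t-s$ and $y-\la_2=s-\la_+$. With $\gamma(t):=e^{\pi i((z+2\la_1)t-t^2/2)}$ we have
\[
e^{\pi(\frac Q2+ix+i\la_1)u}S_b(iu)=\gamma(s)\inv k_b(t-s)\gamma(t).
\]
Put $\phi(\al)=w(\al-z)\nu(\al)h(\al,z)$, which lies in $C_c^\infty(0,\infty)$. Performing the integral over $\al$ first, we get
\[
\cC h=w(s-\la_+)\gamma(s)\inv\int_{\R-i\eta}k_b(t-s)H(t)\,dt,\qquad H:=\gamma D\inv U\phi.
\]
On the strip $-\eta\leq\Im t\leq0$, the function $D\inv$ is bounded and $\gamma=O(e^{\pi\eta|t|})$. So by \eqref{decay}, Lemma \ref{lem:conv} applies with $c=\pi(Q-3\eta)$. Since $\gamma\inv(-p_t)\gamma=Z$, this proves \eqref{factor}.

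The last factor of \eqref{factor} is unitary from $L^2(d\al\,dz)$ to $L^2(d\mu\,dz)$, because $|\nu|^2\mu=1$. The factor $U\ox1$ is unitary by Theorem \ref{thm:kashaev}. The other three are functions of modulus one of self-adjoint operators.
\end{proof}

\begin{Rem}
By \eqref{size}, the kernel $C$ grows at most exponentially in $\al$, locally uniformly in $(x,y)$. So by dominated convergence, \eqref{transform} also computes the unitary $\cC$ on the functions of Gaussian decay used in \cite{Ip}.
\end{Rem}

\subsection{The intertwining property}

\begin{proof}[Proof of part {\rm(2)}]
Every factor of \eqref{factor} commutes with $\Delta(K)=\ex{-z}$. In the new coordinates, \eqref{tensor} reads
\begin{align*}
\Delta(\be)&=\ex{-p_z\pm\tfrac{t-z}2}+\ex{t-z-\la_1-p_y\pm\tfrac{t-\la_+}2},\\
\Delta(\bff)&=\ex{p_y\pm\tfrac{t-\la_-}2}+\ex{p_z+\tfrac{t+z}2}+\ex{p_z+\tfrac{3t-z}2-2\la_1}.
\end{align*}
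We conjugate by the factors of \eqref{factor} from left to right, using Lemma \ref{lem:mut}. Put
\[
B:=\ex{p_y\pm\tfrac{t-\la_+}2\pm\tfrac{t-\la_-}2}=\ex{p_y\pm(t-\la_1)}+\ex{p_y\pm\la_2}.
\]

\emph{Step 1: $w(t-\la_+)$.} This merges the terms containing $-p_y$ and splits those containing $p_y$. We get
\[
\ex{-p_z\pm\tfrac{t-z}2}+\ex{t-z-\la_1-p_y}\qquad\text{and}\qquad B+\ex{p_z+\tfrac{t+z}2}+\ex{p_z+\tfrac{3t-z}2-2\la_1}.
\]

\emph{Step 2: $g(Z)\inv$.} Here $(t,Z)=1$, $(p_z,Z)=-\frac12$ and $(z,Z)=(p_y,Z)=0$. The exponents $\ell=-p_z+\frac{t-z}2$ and $\ell=p_y+t-\la_1$ have $(\ell,Z)=1$. They absorb their partners $\ell+Z$, which are the last terms of the two sums. The exponent $\ell=p_y-t+\la_1$ has $(\ell,Z)=-1$, and it creates the term with exponent $\ell+Z=p_z-\frac{t+z}2$. All other exponents commute with $Z$. We get
\[
\ex{-p_z\pm\tfrac{t-z}2}\qquad\text{and}\qquad B+\ex{p_z\pm\tfrac{t+z}2}.
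\]

\emph{Step 3: $D\inv=w(z-t)w(\la_+-t)w(\la_--t)$.} The first factor merges the pair containing $-p_z$, splits the two terms containing $p_z$, and fixes $B$. The other two factors merge $B$ into $\ex{p_y}$. We get
\begin{equation}\label{step3}
\ex{-p_z}\qquad\text{and}\qquad\ex{p_t+p_z}+\ex{p_z\pm t}+\ex{p_z\pm z}=L\ox\ex{p_z}+\ex{p_z\pm z}.
\end{equation}
The last equality is seen by diagonalizing $p_z$.

\emph{Step 4: $U\ox1$.} By Theorem \ref{thm:kashaev} this replaces $L$ by $\chi=\ex{\pm\al}$. We get
\begin{equation}\label{step4}
\ex{-p_z}\qquad\text{and}\qquad\chi\ox\ex{p_z}+\ex{p_z\pm z}=\ex{p_z\pm\tfrac{z+\al}2\pm\tfrac{z-\al}2}.
\end{equation}

\emph{Step 5: $w(\al-z)\nu(\al)$.} Now $\al$ is a parameter, and $\nu$ has no effect. The first operator splits and the second merges, which gives $\ex{-p_z\pm\frac{z-\al}2}$ and $\ex{p_z\pm\frac{z+\al}2}$. By \eqref{rep} these are the actions of $\be$ and $\bff$ on $\cP_\al$.
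\end{proof}

\subsection{Comparison with the quantum mutation operator}

The transformation $\Phi$ of \cite[Theorem 5.1]{Ip} is a variant of the one in \cite{NT}. It is
\begin{equation}\label{Phi}
\Phi=w(z-\al)\circ(\cK\cR\ox1)\circ\cT\circ(\cS_{\la_1}\ox\cS_{\la_2}):\ \cP_{\la_1}\ox\cP_{\la_2}\longrightarrow L^2(\R_+\times\R,d\mu\,dz),
\end{equation}
where the second variable is renamed $z$ after $\cT$ is applied. Here $\cS_\la=w(x-\la)\inv$ and $\cK=U\inv$,\footnote{The displayed kernels of $\cK$ and $\cK\inv$ in \cite{Ip} are interchanged. The computation there takes $S_b(ix\pm i\al)$ as the kernel of $\cK\inv$, as we do.} and
\begin{align*}
\cT&=\Lambda\circ g(Z_1)\inv,& Z_1&=x-p_x+p_y,& (\Lambda h)(x,y)&=e^{2\pi ix(y-x)}h(x,y-x),\\
\cR&=\tau\circ w(x+\la_1)w(x-\la_1)\circ g(Z_2)\inv,& Z_2&=\la_2-p_x,& (\tau h)(x)&=h(x-\la_2).
\end{align*}
The operator $\cT$ is the quantum mutation operator \cite{FK}. The product of two $w$'s in $\cR$ appears in \cite{Ip} in the equal form $e^{2\pi ix\la_1}g(-x-\la_1)\inv g(x-\la_1)$. All the factors of $\Phi$ are unitary. To keep the paper self-contained, we repeat from \cite{NT,Ip} the check that $\Phi$ is an intertwiner.

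\begin{Lem}\label{lem:Phi}
The map $X\mapsto AXA\inv$ with $A=\cT\circ(\cS_{\la_1}\ox\cS_{\la_2})$ sends $\Delta(K),\Delta(\be),\Delta(\bff)$ to
\[
\ex{-y},\qquad\ex{-p_y},\qquad\bQ\ox\ex{p_y}+\ex{p_y\pm y},
\]
where $\bQ:=\ex{p_x\pm x}+\ex{p_x\pm\la_1}+\ex{-x\pm\la_2}+\ex{-x-p_x}$. Moreover $\cR\bQ\cR\inv=L$.
\end{Lem}

\begin{proof}
We use Lemma \ref{lem:mut}. The factor $\cS_{\la_1}\ox\cS_{\la_2}$ fixes $\Delta(K)$ and turns \eqref{tensor} into
\[
\ex{-x-p_y}+\ex{-p_x}\qquad\text{and}\qquad\ex{p_y\pm y}+\ex{p_y\pm\la_2}+\ex{y+p_x\pm x}+\ex{y+p_x\pm\la_1}.
\]
The pairings of $x,y,p_x,p_y$ with $Z_1$ are $1,-1,1,0$. So conjugation by $g(Z_1)$ merges the first sum into $\ex{-x-p_y}$. In the second sum it merges $\ex{y+p_x-x}+\ex{p_y+y}$ into $\ex{y+p_x-x}$, and it splits $\ex{p_y-y}$ and $\ex{y+p_x+x}$. The remaining terms and $\Delta(K)$ are fixed. Finally $\Lambda$ fixes $x$ and acts by $y\mapsto y-x$, $p_y\mapsto p_y-x$, $p_x\mapsto p_x+p_y+x-y$. This gives the three operators stated.

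Since $(x,Z_2)=1$, conjugation by $g(Z_2)$ splits $\ex{p_x+x}$. It merges $\ex{p_x-x}+\ex{-x+\la_2}$ into $\ex{p_x-x}$, and $\ex{-x-\la_2}+\ex{-x-p_x}$ into $\ex{-x-\la_2}$. So $\bQ$ becomes
\[
\ex{\pm(x+\la_2)}+\ex{p_x\pm\tfrac{x+\la_1}2\pm\tfrac{x-\la_1}2}.
\]
The two factors $w$ merge the last four terms into $\ex{p_x}$, and $\tau$ then gives $L$.
\end{proof}

After the transformation $A$, the Casimir element $\bff\be-qK-q\inv K\inv$ acts on $\cW\ox\cW$ as $\bQ\ox1$. So $\cK\cR$ is indeed its spectral decomposition.

\begin{proof}[Proof of part {\rm(3)}]
By Lemma \ref{lem:Phi}, the transformation $(\cR\ox1)A$ brings the generators to the form \eqref{step3}. Steps 4 and 5 then show that $\Phi$ is an intertwiner. Hence the unitary operator
\[
W:=w(\al-z)\circ\Phi\,\cC\,\mu^{1/2}\circ w(\al-z)\inv
\]
on $L^2(\R_+,d\mu)\ox L^2(\R,dz)$ commutes with $\ex{-z}$ and with both operators in \eqref{step4}. The pair $z,p_z$ is irreducible on $L^2(\R)$, so $W=W_0\ox1$ by Schur's lemma. Evaluate the quadratic form of the second operator in \eqref{step4} on $\phi\ox e^{-z^2}$ and on $W_0\phi\ox e^{-z^2}$. This gives $\|\chi^{1/2}W_0\phi\|=\|\chi^{1/2}\phi\|$ in $[0,\infty]$ for all $\phi\in L^2(\R_+,d\mu)$. So $W_0$ commutes with $\chi$, and is therefore multiplication by a function $\theta(\al)\inv$ of modulus one. This function commutes with $w(\al-z)$, and we conclude that $\Phi\inv=\cC\circ\mu^{1/2}\theta$.
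\end{proof}

\begin{Rem}
The integral evaluations in \cite{Ip} also produce a closed formula for the phase $\theta$. That formula is not part of the statement of the theorem, and we have not rederived it.
\end{Rem}

\end{document}
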